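\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{term}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Large flat circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study circles of growing radius on compact translation surfaces. On every Veech surface, we prove that they equidistribute in the mean with respect to the centre, with no exceptional radii. This settles, for such surfaces, the mean form of a question of Boshernitzan. If the surface is non-arithmetic we show more: at every large time, correlations are small in most directions, although no single direction is mixing. Both results follow from a transfer principle, valid on every translation surface, which deduces the equidistribution of flat circles from that of large hyperbolic circles in moduli space. One step of the proof uses the differential equation which the Casimir operator imposes on circle averages, applied to the Hodge norm. As an application, a collisionless gas in a regular polygon becomes uniformly spread over the table.
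\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Expanding circles on surfaces}
A flash of light emitted from a point of a compact surface occupies, after time $t$, a circle of radius $t$ wrapped around the surface. It is natural to ask whether this circle becomes uniformly distributed as $t$ grows.

\subsubsection*{Constant curvature}
For flat tori and compact hyperbolic manifolds the answer is positive, as shown by Randol~\cite{Randol}. Large circles also equidistribute in the unit tangent bundle of every hyperbolic surface of finite area, by an argument going back to Margulis (cf.~\cite{EMc}). In the compact case, Corso and Ravotti~\cite{CR} obtained a full asymptotic expansion. Following Ratner~\cite{Ratner} and Burger~\cite{Burger}, they use the Casimir operator to show that averages over circle arcs solve a second-order differential equation in the radius.

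\subsubsection*{Translation surfaces}
On a flat surface of higher genus, a circle breaks whenever it meets a cone point\footnote{We only follow straight rays. Circles made of all geodesics, including those which turn at cone points, are a different object, treated in~\cite{CP}.}. At time $t$ it typically consists of about $t^2$ arcs of length about $1/t$, so that the argument for the torus no longer applies. Boshernitzan asked whether such circles equidistribute nonetheless (see~\cite[Question~1]{CH}). The closest earlier result is due to Chaika and Hubert.

\begin{thm}[{cf.~\cite[Thm.~1]{CH}}]\label{thm:CH}
Let $M$ be a translation surface. For almost every $g\in\SL_2(\R)$ and every point $x$ of $gM$, the circles centred at $x$ equidistribute along a set of radii of density one.
\end{thm}

This statement allows exceptional radii, and does not apply to any prescribed surface, such as the unfolding of a given billiard table. Our aim is to remove both restrictions for Veech surfaces, convergence being understood in the mean with respect to the centre.

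\subsection{The setup}
Throughout, $M$ is a compact connected translation surface of area one and genus at least two, and $G=\SL_2(\R)$. It is a \emph{Veech surface} if its stabilizer in $G$ is a lattice. For $v\in\R^2$, let $x+v$ be the endpoint of the straight segment with holonomy $v$ issuing from $x$. It is defined for almost every $x\in M$, and $U_vf(x)=f(x+v)$ defines a unitary operator on $L^2(M)$. Set
\[
v_\theta=(\sin\theta,\cos\theta),\qquad v_\theta^\perp=(\cos\theta,-\sin\theta),\qquad
g_{T,\theta}=\begin{pmatrix}T&0\\0&T^{-1}\end{pmatrix}\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},
\]
and let $\mathrm d\theta$ be the uniform probability measure on $S^1$. We denote by $\nu_T$ the law of the surface $g_{T,\theta}M$. It is the uniform measure on a hyperbolic circle in the stratum of $M$.

A \emph{plane wave} is a continuous function on $M$ which reads $c\,e^{2\pi i\zeta\cdot x}$ in each translation chart, where $|c|=1$ and $\zeta\in\R^2$ does not depend on the chart. Let $\Pi$ be the orthogonal projection of $L^2(M)$ onto the closed span of the plane waves. On a non-arithmetic Veech surface all plane waves are constant\footnote{A non-constant plane wave and its image under a suitable affine automorphism would give a covering of a torus. The plane spanned by $\mathrm dx$ and $\mathrm dy$ in cohomology would then be rational, and so would be the trace field.}, so that $\Pi f=\int_Mf$.

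\subsection{Equidistribution on Veech surfaces}

\begin{thm}\label{thm:main}
Let $M$ be a Veech surface. For all $f,h\in L^2(M)$ with $\Pi f=0$,
\begin{equation}\label{eq:main}
\int_{S^1}|\langle U_{tv_\theta}f,h\rangle|\dd\theta\longrightarrow0\qquad\text{as }t\to\infty.
\end{equation}
\end{thm}

\begin{rmk}
No directional flow on $M$ is mixing, by Katok's theorem~\cite{Katok}. Weak mixing in almost every direction is due to Avila and Forni~\cite{AF} for typical surfaces, to Avila and Delecroix~\cite{AD} for non-arithmetic Veech surfaces, and to Arana-Herrera, Chaika and Forni~\cite{ACF} for all surfaces without non-constant plane waves. It is equivalent to the Ces\`aro average of~\eqref{eq:main} over $t$. The content of Theorem~\ref{thm:main} is that the times at which different directions fail to mix never synchronize.
\end{rmk}

\begin{cor}\label{cor:circles}
Let $M$ be a Veech surface. For every $F\in L^2(M\times S^1)$,
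\begin{equation}\label{eq:circles}
\int_M\biggl|\int_{S^1}F(x+tv_\theta,\theta)\dd\theta-\int_{M\times S^1}F\biggr|^2\dd x\longrightarrow0\qquad\text{as }t\to\infty.
\end{equation}
\end{cor}

When $F$ does not depend on $\theta$, this is the mean form of Boshernitzan's question. In general it shows that the geodesic flow is mixing conditionally on the direction, a property called Keplerian shear in~\cite{Thomine}. The billiard in a regular $n$-gon, $n\ge5$, unfolds to a Veech surface~\cite{Veech92}. Hence, for any absolutely continuous initial distribution of non-interacting particles of unit speed, the spatial density tends in $L^1$ to the uniform one.

\subsection{From hyperbolic circles to flat circles}
The lattice property enters only through the fact that $\nu_T$ tends to the Haar measure on the orbit $GM$~\cite{EMc}. The two previous statements are thus special cases of the following one.

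\begin{thm}\label{thm:transfer}
Let $M$ be any translation surface, and let $t_j\to\infty$ be such that $\nu_{t_j}$ converges weakly to a $G$-invariant probability measure. Then~\eqref{eq:main} and~\eqref{eq:circles} hold along $(t_j)$.
\end{thm}

The measures $\nu_T$ are also known to converge to a $G$-invariant probability measure when $M$ is a branched cover of a Veech surface~\cite{EMaMo} or an eigenform in $\mathcal H(1,1)$~\cite{BSW}. For these surfaces, too, \eqref{eq:main} and~\eqref{eq:circles} hold along all radii. For arbitrary surfaces, and hence for all rational billiards, we obtain every radius in almost every dyadic range.

\begin{cor}\label{cor:blocks}
For every translation surface there is a set $\mathscr D\subset\mathbb N$ of density one such that \eqref{eq:main} and~\eqref{eq:circles} hold as $t\to\infty$ in $\bigcup_{k\in\mathscr D}[2^k,2^{k+1}]$.
\end{cor}

\begin{rmk}
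These results fall short of the full question in two respects. We do not prove convergence for a prescribed centre. Moreover, for a general surface, convergence along all radii is only reduced to the equidistribution of the measures $\nu_T$.
\end{rmk}

\subsection{Outline of the proofs and organization of the article}
The argument has two halves. The first shows, on every surface, that the spectral measures of the directional flows carry little mass in approximate atoms at any given small scale. By a form of Veech's criterion~\cite{Veech84}, an approximate atom produces an integer cohomology class close to the plane spanned by $\mathrm dx$ and $\mathrm dy$ (Section~\ref{sec:atoms}). We control such classes by a differential equation for circle averages, similar to that of~\cite{CR} but used on the Teichm\"uller disc with a differential inequality in place of the eigenvalue equation (Section~\ref{sec:ODE}). Circle averages of the logarithm of the Hodge norm were studied through the same equation by Forni~\cite{Forni02}. There are too many classes for a union bound. In Section~\ref{sec:resonance} we weigh each of them by the spectral mass it can capture, which replaces the exclusion arguments of~\cite{AF,AD,ACF}.

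The second half, in Section~\ref{sec:proofs}, renormalizes the time $t$ to a large fixed time $R$. The observables then oscillate very rapidly. We bound their correlation by the integral of a function of the two endpoints whose modulus of continuity does not depend on $t$. On a typical renormalized surface the endpoints are nearly independent, and the resulting bound is the mass of the approximate atoms. Background material is gathered in Section~\ref{sec:prelim}.

\section{Preliminaries on translation surfaces}\label{sec:prelim}

\begin{term}
We write $\ee(x)=e^{2\pi ix}$ and $I(\beta,r)=[\beta-r,\beta+r]$. Norms of functions are $L^2$-norms unless otherwise stated. We fix two Lipschitz functions $f,h$ on $M$, bounded by $1$ in modulus. Implicit constants may depend on $M$, $f$ and $h$; any other dependence is indicated.
\end{term}

\subsection{Straight-line flows}
The surfaces $gM$, $g\in G$, share the same underlying space, area measure and Sobolev space $W^{1}(M)$. When working on $N=gM$ we use the coordinates of $N$. Thus the vector $(a,b)$ on $g_{T,\theta}M$ is the vector $aT^{-1}v_\theta^\perp+bTv_\theta$ on $M$, and $f,h$ vary by $O(1/T)$ along unit horizontal segments of $g_{T,\theta}M$.

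Let $B\subset\R^2$ be a rectangle containing $0$. We say that $B$ \emph{develops} at $x$ if no segment from $x$ with holonomy in $B$ meets a cone point. In that case $v\mapsto x+v$ is a translation in charts on $B$. Otherwise $x$ is reached from a cone point by a segment with holonomy in $-B$, whence
\begin{equation}\label{eq:develop}
\operatorname{area}\{x\in N: B\text{ does not develop at }x\}\ll\operatorname{area}(B).
\end{equation}

Define self-adjoint operators $X,Y$ by $U_{(\tau,0)}=\ee(\tau X)$ and $U_{(0,\tau)}=\ee(\tau Y)$. Their domains contain $W^1(M)$. For $F\in L^2(M)$, let $\sigma_F$ be its spectral measure for $Y$, and set
\[
m_F(\beta)=\int_\R\frac{\mathrm d\sigma_F(\xi)}{1+(\xi-\beta)^2}.
\]
The spectral theorem and the Cauchy--Schwarz inequality give, for $u$ in the domain of $Y$,
\begin{equation}\label{eq:local}
|\langle F,u\rangle|^2\le m_F(\beta)\bigl(\norm u^2+\norm{(Y-\beta)u}^2\bigr).
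\end{equation}

\subsection{The Hodge norm and approximate plane waves}
For $c\in H^1(M,\R)$, let $\omega_g(c)$ be its harmonic representative on $gM$. The \emph{Hodge norm} $\norm c_g$ is the $L^2$-norm of $\omega_g(c)$ on $gM$, which is minimal among closed forms in the class. Hence $\norm c_{g'}\le\norm{g'g^{-1}}_{\rm op}\norm c_g$.

We identify $\zeta\in\R^2$ with the form $\zeta_1\mathrm dx+\zeta_2\mathrm dy$ on $M$, which is harmonic for every $g$. These forms make up the \emph{tautological plane}. Its symplectic complement $H_0$ is also its orthogonal complement for every Hodge norm. Write $n\in H^1(M,\Z)$ accordingly as $n=\zeta_n+n_0$, and let $(\alpha_n,\beta_n)$ be the components of $\zeta_n$ in the coordinates of $gM$. For $g=g_{T,\theta}$ these are $T^{-1}\zeta_n\cdot v_\theta^\perp$ and $T\zeta_n\cdot v_\theta$.

The function $e_n^g=\ee\bigl(\int\omega_g(n)\bigr)$ is well defined up to a constant of modulus one, and on $gM$
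\begin{equation}\label{eq:wave}
Xe_n^g=\bigl(\alpha_n+\omega_g(n_0)(\partial_x)\bigr)e_n^g,\qquad Ye_n^g=\bigl(\beta_n+\omega_g(n_0)(\partial_y)\bigr)e_n^g.
\end{equation}
The $e_n^g$ with $n_0=0$ are exactly the plane waves. They are orthonormal, being joint eigenfunctions with distinct eigenvalues.

Let $\ell(N)$ be the minimum of $1$ and the length of the shortest saddle connection of $N$. Every non-contractible closed curve on $N$ has length at least $\ell(N)$.

\begin{lem}\label{lem:geometry}
Let $g\in G$ and $\ell=\ell(gM)$. The following hold on $gM$.
\begin{enumerate}
\item Every non-zero $n\in H^1(M,\Z)$ satisfies $\norm n_g\ge\ell$.
\item Every $\varphi\in W^1(M)$ of zero mean satisfies $\norm\varphi\le2\ell^{-1}\norm{\mathrm d\varphi}$.
\item If $\norm{g'g^{-1}}_{\rm op}\ll1$ then, for a suitable choice of constants, $u=e_n^{g'}-e_n^g$ satisfies $\norm u+\norm{(Y-\beta_n)u}\ll\ell^{-1}\norm{n_0}_g$.
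\end{enumerate}
\end{lem}
\begin{proof}
(1) Almost every level set of $e_n^g$ is dual to $n$, so it has length at least $\ell$. By the coarea formula, $\ell\le\int|\omega_g(n)|\le\norm n_g$.

(2) Consider a domain of area at most $1/2$ whose boundary has length $b<\ell$. Each boundary component bounds a disc. By the isoperimetric inequality in non-positive curvature, these discs have total area at most $b^2/4\pi$. Their complement is connected and has area greater than $1/2$, so they cover the domain. The Cheeger constant is therefore at least $\ell$, and Cheeger's inequality applies.

(3) We have $\omega_{g'}(n)-\omega_g(n)=\omega_{g'}(n_0)-\omega_g(n_0)=\mathrm d\varphi$, with $\int\varphi=0$ and $\norm{\mathrm d\varphi}\ll\norm{n_0}_g$. Take $e_n^{g'}=\ee(\varphi)e_n^g$. Then (2) bounds $\norm u$, while $(Y-\beta_n)u=\omega_{g'}(n_0)(\partial_y)e_n^{g'}-\omega_g(n_0)(\partial_y)e_n^g$.
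\end{proof}

\subsection{Orbit closures}
Let $\D=\SO_2(\R)\backslash G$ be the Teichm\"uller disc, with the distance $\log\norm{g'g^{-1}}_{\rm op}$, of curvature $-4$. The circle averages of a function $\psi$ on $\D$ are
\[
A_s\psi(g)=\int_{S^1}\psi(g_{e^s,\theta}\,g)\dd\theta,
\]
and the same formula is used on the stratum. We quote the following results.

\begin{thm}[{\cite[Thm.~5.2]{EMa}, \cite[Thms.~2.1, 2.2, 2.6, Prop.~2.13]{EMM}}]\label{thm:EMM}\leavevmode
\begin{enumerate}
\item We have $\sup_{T\ge1}\int\ell^{-1}\dd\nu_T<\infty$.
\item The closure $\mathscr N$ of $GM$ is an affine invariant submanifold. It carries an ergodic $G$-invariant probability measure $\mu_{\mathscr N}$, and $\frac1S\int_0^S\nu_{e^s}\dd s\to\mu_{\mathscr N}$.
\item Every closed $G$-invariant subset $\mathscr Z$ of the stratum is a finite, possibly empty, union of such submanifolds. On its complement there is an $\SO_2(\R)$-invariant function $\Phi\ge1$ with the following properties. Its sublevel sets have compact closure disjoint from $\mathscr Z$. It changes by a bounded factor under bounded elements of $G$. There are $b,\tau>0$ such that $A_s\Phi\le\frac12\Phi+b$ for all $s\ge\tau$.
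\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Thm.~1.5]{Wright}, \cite{Filip}, \cite[Thms.~1.1, 1.2]{EFW}}]\label{thm:hull}
Let $V^{\rm id}$ be the projection to absolute real cohomology of the tangent bundle of the cone over $\mathscr N$; it contains the tautological plane. The sum $V$ of the Galois conjugates $V^\iota$ of $V^{\rm id}$ is direct, flat, defined over $\mathbb Q$ and invariant under the Hodge star. On $V^{\rm id}\cap H_0$, and on each $V^\iota$ with $\iota\ne{\rm id}$, the algebraic hull of the Kontsevich--Zorich cocycle is the full symplectic group.
\end{thm}

We also write $V$ for the fibre over $M$, and set $V_0=V\cap H_0$. The projection along $V$ onto its symplectic complement is rational, and is orthogonal for every Hodge norm. Let $q$ be a common denominator for it. Lemma~\ref{lem:geometry}(1), applied to $q$ times the projection of $n$, shows that
\begin{equation}\label{eq:inV}
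n\in H^1(M,\Z),\quad\norm{n_0}_g<\ell(gM)/q\qquad\Longrightarrow\qquad n_0\in V_0.
\end{equation}

\section{An ordinary differential equation for the Hodge norm}\label{sec:ODE}

Divide $S^1$ into nested families $\mathcal J_k$ of $4^k$ equal arcs, $k\ge0$, and let $J_k(\theta)\in\mathcal J_k$ be the arc containing $\theta$. For $J\in\mathcal J_k$ with midpoint $\theta_J$, set $g_J=g_{2^k,\theta_J}$. We write $\norm\cdot_J$, $e_n^J$ and $\ell_J$ for the objects attached to $g_JM$. A matrix multiplication gives
\begin{equation}\label{eq:tree}
\norm{g_{T,\theta}\,g_J^{-1}}_{\rm op}\ll1\qquad\text{for }\theta\in J\in\mathcal J_k,\quad 2^k\le T\le2^{k+1}.
\end{equation}
This section shows that a class in $V_0$ is unlikely to be short on a large hyperbolic circle.

\begin{prop}\label{prop:expansion}
There are $\gamma>0$ and numbers $\Phi_J\ge1$, with $\sup_k\int\Phi_{J_k(\theta)}\dd\theta<\infty$, such that the following holds. Let $k\le K$, $J\in\mathcal J_k$, $c\in V_0\setminus\{0\}$ and $\eps>0$. The proportion of arcs $J'\in\mathcal J_K$ contained in $J$ for which $\norm c_{J'}\le\eps$ is
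\[
\ll\Phi_J\,2^{-\gamma(K-k)}\bigl(\eps/\norm c_J\bigr)^{1/2}.
\]
\end{prop}

On $\D$ the Casimir operator is a multiple of the Laplacian $\Delta=\operatorname{div}\operatorname{grad}$, which commutes with circle averages. For smooth $\psi$, the function $s\mapsto A_s\psi$ thus satisfies
\begin{equation}\label{eq:ODE}
(A_s\psi)''+2\coth(2s)(A_s\psi)'=A_s\Delta\psi,\quad\text{that is,}\quad
\sinh(2s)(A_s\psi)'=\int_0^s\sinh(2r)A_r\Delta\psi\dd r.
\end{equation}
This is the equation of~\cite{CR} for full circles and rotation-invariant functions. We first determine the sign of its right-hand side. The next lemma can also be read off from the variational formulas in~\cite{Forni02}.

\begin{lem}\label{lem:super}
On the disc of any translation surface, let $p_c(g)=\norm c_g^{-1}$, where $c\neq0$. Then $A_sp_c\le p_c$ for all $s>0$. If equality holds at one point, then $p_c$ is constant.
\end{lem}
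\begin{proof}
Complete the Poincar\'e dual of $c$ to a real symplectic basis of homology. The corresponding period matrix $Z$ is holomorphic on the disc, and $\norm c^2=((\operatorname{Im}Z)^{-1})_{11}$. Therefore
\[
p_c^2=\min\{\xi^{\mathsf T}(\operatorname{Im}Z)\xi:\ \xi\text{ real},\ \xi_1=1\}
\]
is real-analytic and, as a minimum of harmonic functions, superharmonic. It follows that $\Delta p_c\le-|\nabla p_c|^2/p_c$. By~\eqref{eq:ODE} we get $A_sp_c\le p_c$. Equality forces $\nabla p_c$ to vanish on a ball, hence everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Let $\mathscr V$ be the closure of $\{(gM,c):g\in G,\ c\in V_0\}$ in the Hodge bundle. Let $\mathscr Z\subset\mathscr N$ consist of the surfaces over which $\mathscr V$ contains a unit class whose norm is constant on the whole disc. This set is closed and $G$-invariant.

We claim that $M\notin\mathscr Z$. Otherwise $\mathscr Z=\mathscr N$. Away from the self-intersections of $\mathscr N$, which form a null set, $\mathscr V$ lies in the bundle $V_0$. The classes in $V_0$ with norm bounded on the disc would then form a non-zero measurable invariant subbundle, with the invariant norm $\sup_g\norm c_g$. It projects non-trivially to one of the summands in Theorem~\ref{thm:hull}, hence onto it, since the hull acts irreducibly. That summand would carry an invariant measurable norm and have compact hull, a contradiction.

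Take $\Phi,b,\tau$ from Theorem~\ref{thm:EMM}(3) for this set $\mathscr Z$, and regard $\Phi$ as a function on $\D$. The numbers $\Phi_J=\Phi(g_J)$ have bounded means by~\eqref{eq:tree}. By Lemma~\ref{lem:super} and compactness, there is $\delta>0$ such that $A_\tau p_c\le(1-\delta)p_c$ on $\{\Phi\le4b\}$ for all non-zero $c\in V_0$. Put
\[
B=b/\delta,\qquad\Psi=p_c^{1/2}(\Phi+B)^{1/2}.
\]
By the Cauchy--Schwarz inequality, $(A_\tau\Psi/\Psi)^2$ is at most $(1-\delta)(1+\delta)$ where $\Phi\le4b$, and at most $(3b+B)/(4b+B)$ elsewhere. Thus $A_\tau\Psi\le\vartheta\Psi$ on all of $\D$, with $\vartheta<1$ independent of $c$.

The function $\Psi$ varies by a bounded factor on unit balls. Its convolution $\Psi_1$ with a fixed smooth radial bump is therefore comparable to $\Psi$, and still satisfies $A_\tau\Psi_1\le\vartheta\Psi_1$. The function
\[
\Psi_2=\int_0^\tau\frac1{\sinh 2s}\int_0^s\sinh(2r)A_r\Psi_1\dd r\dd s
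\]
is comparable to $\Psi$ as well. By~\eqref{eq:ODE},
\[
\Delta\Psi_2=A_\tau\Psi_1-\Psi_1\le-2\gamma\Psi_2
\]
for some $\gamma\in(0,1]$ independent of $c$. Apply~\eqref{eq:ODE} once more, to $y(s)=A_s\Psi_2(g)$. It shows first that $y$ decreases, and then that $\sinh(2s)y'(s)\le-2\gamma\sinh^2(s)\,y(s)$. Hence $y(s)\le y(0)(\cosh s)^{-\gamma}$, so that $A_s\Psi\ll e^{-\gamma s}\Psi$.

The $4^{K-k}$ points $g_{J'}$ lie within distance $S=(K-k)\log2+O(1)$ of $g_J$, and a unit ball contains boundedly many of them. Integration in polar coordinates gives
\[
\sum_{J'}\norm c_{J'}^{-1/2}\le\sum_{J'}\Psi(g_{J'})\ll\int_0^{S+1}\sinh(2s)A_s\Psi(g_J)\dd s\ll2^{(2-\gamma)(K-k)}\Phi_J\norm c_J^{-1/2}.
\]
Markov's inequality concludes the proof.
\end{proof}

\section{The mass of resonant classes}\label{sec:resonance}

For $J\in\mathcal J_k$, consider the finite set
\[
S_J=\{n\in H^1(M,\Z):|\zeta_n|\le2^k,\ \norm{n_0}_J\le1\},
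\]
and write $a_n(J)=|\langle f,e_n^J\rangle|$. Fix $\Lambda\ge1$. Given $K$, $\eps$ and $\theta$, call $n\in S_{J_K(\theta)}$ \emph{resonant} if
\[
0<\norm{n_0}_{J_K(\theta)}\le\eps\qquad\text{and}\qquad|\zeta_n\cdot v_\theta|\le2\Lambda.
\]
Let $\mathscr R_{K,\eps}(\theta)$ be the sum of $a_n(J_K(\theta))^2$ over all resonant $n$.

\begin{prop}\label{prop:resonance}
We have $\displaystyle\lim_{\eps\to0}\limsup_{K\to\infty}\int_{S^1}\min\{1,\mathscr R_{K,\eps}(\theta)\}\dd\theta=0$.
\end{prop}

The proof follows a resonant class backwards in time. The next lemma says that it acquires mass only in proportion to its distance from the tautological plane. Put $d=\dim H^1(M,\R)$.

\begin{lem}\label{lem:weights}
For $J\in\mathcal J_k$ there are weights $m_J(n)\ge0$, with $\sum_{n\in S_J}m_J(n)\ll\ell_J^{-d}$, such that the following hold for every $n\in S_J$.
\begin{enumerate}
\item $a_n(J)\ll m_J(n)^{1/2}$.
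\item If $|\alpha_n|\ge1/4$ on $g_JM$, then $a_n(J)\ll(2^{-k}+\norm{n_0}_J)\,m_J(n)^{1/2}$.
\item If $J'\in\mathcal J_{k+1}$ lies in $J$, then $|a_n(J')-a_n(J)|\ll\ell_J^{-1}\norm{n_0}_J\,m_J(n)^{1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
We work on $g_JM$. Choose an orthonormal basis $(c_i)$ of $H_0$. Let $m_J(n)$ be the sum of $m_F(\beta_n)$ over the functions
\[
F=f,\qquad F=2^kXf,\qquad F=f\,\omega_{g_J}(c_i)(\partial_x),
\]
all of which have norm $O(1)$. Two elements of $S_J$ with $|\beta_n-\beta_{n'}|\le1$ are at Hodge distance at most $3$. By Lemma~\ref{lem:geometry}(1) and volume comparison, a unit interval therefore contains $\beta_n$ for $O(\ell_J^{-d})$ elements $n\in S_J$. This bounds the sum of the weights.

By~\eqref{eq:local} and~\eqref{eq:wave}, $|\langle F,e_n^J\rangle|^2\le2m_F(\beta_n)$, which gives (1). The first identity in~\eqref{eq:wave} yields
\[
\alpha_n\langle f,e_n^J\rangle=\langle Xf,e_n^J\rangle-\langle f\,\omega_{g_J}(n_0)(\partial_x),e_n^J\rangle,
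\]
and (2) follows upon expanding $n_0$ in the basis $(c_i)$. Finally, (3) follows from~\eqref{eq:local}, \eqref{eq:tree} and Lemma~\ref{lem:geometry}(3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:resonance}]
Let $Q\ge1$. For $k\le K$, call $J\in\mathcal J_k$ \emph{good} if
\[
\ell_J^{-1}+\Phi_J\le Q\,(1+\min\{k,K-k\})^2.
\]
By Theorem~\ref{thm:EMM}(1) and Markov's inequality, all the arcs $J_k=J_k(\theta)$ are good, except for a set of $\theta$ of measure $O(1/Q)$. We discard this set and take $\eps<1/(qQ)$. By~\eqref{eq:inV}, every resonant class then has $n_0\in V_0\setminus\{0\}$.

Fix $k_0$ with $2^{k_0-2}\ge2\Lambda+\pi$. The union of the sets $S_J$, $J\in\mathcal J_{k_0}$, is finite. By Proposition~\ref{prop:expansion}, the set of remaining $\theta$ for which one of its elements is resonant has measure tending to $0$ as $K\to\infty$. We discard this set too.

Let $n$ be resonant, and let $k$ be the least index such that $n\in S_{J_j}$ for all $k\le j\le K$. Then $k>k_0$ and $n\notin S_{J_{k-1}}$, which leaves two cases.
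\begin{itemize}
\item If $\norm{n_0}_{J_{k-1}}>1$, then $\norm{n_0}_{J_k}\gg1$, and we use Lemma~\ref{lem:weights}(1).
\item If $|\zeta_n|>2^{k-1}$, then $|\zeta_n\cdot v^\perp_{\theta_{J_k}}|\ge2^{k-1}-2\Lambda-\pi\ge2^{k-2}$, and we use Lemma~\ref{lem:weights}(2).
\end{itemize}
In both cases, summing Lemma~\ref{lem:weights}(3) from level $k$ to level $K$ gives
\[
a_n(J_K)\ll2^{-k}m_{J_k}(n)^{1/2}+\sum_{j=k}^K\ell_{J_j}^{-1}\norm{n_0}_{J_j}\,m_{J_j}(n)^{1/2}.
\]
We square, apply the Cauchy--Schwarz inequality with weights $(1+K-j)^2$, and sum over $n$:
\begin{equation}\label{eq:sum}
\mathscr R_{K,\eps}(\theta)\ll\sum_{k_0<k\le K}4^{-k}\ell_{J_k}^{-d}
+\sum_{j\le K}\frac{(1+K-j)^2}{\ell_{J_j}^2}\sum_{\substack{n\in S_{J_j}\\ n_0\in V_0\setminus\{0\}}}\norm{n_0}_{J_j}^2\,m_{J_j}(n)\,\mathbf 1_{\{\norm{n_0}_{J_K}\le\eps\}}.
\end{equation}
As the arcs are good, the first sum is $O_Q(2^{-k_0})$.

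In the $j$-th term of the second sum, everything except the indicator depends only on $J_j$. We average it over a good arc $J_j$, using Proposition~\ref{prop:expansion}, the inequality $\norm{n_0}_{J_j}\le1$ and the bound on the weights. The result is
\[
\ll(1+K-j)^2\,\ell_{J_j}^{-d-2}\,\Phi_{J_j}\,2^{-\gamma(K-j)}\eps^{1/2}\ll_Q(1+K-j)^{2d+8}\,2^{-\gamma(K-j)}\eps^{1/2}.
\]
This is summable over $j\le K$, uniformly in $K$. The upper limit in the statement is thus $O(1/Q)+O_Q(2^{-k_0}+\eps^{1/2})$. Let $k_0\to\infty$, then $\eps\to0$, then $Q\to\infty$.
\end{proof}

\section{Approximate atoms of spectral measures}\label{sec:atoms}

\subsection{A quantitative form of Veech's criterion}

\begin{lem}\label{lem:criterion}
Let $N=gM$ satisfy $\ell(N)\ge\ell_0$, and let $\delta$ be sufficiently small in terms of $\ell_0$. Suppose that $\beta\in\R$ and a unit vector $w\in L^2(N)$ satisfy
\[
E_\beta(w):=\int_{-1}^1\Bigl(\norm{U_{(a,0)}w-w}^2+\norm{U_{(0,a)}w-\ee(\beta a)w}^2\Bigr)\dd a\le\delta^2.
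\]
Then there are $n\in H^1(M,\Z)$ and a constant $c$ with $|c|=1$ such that $\norm{n-\beta\,\mathrm dy}_g+\norm{w-c\,e_n^g}\ll_{\ell_0}\delta$, where $y$ is the vertical coordinate of $N$.
\end{lem}
\begin{proof}
Constants may depend on $\ell_0$ in this proof. Cover $N$ by $O(1)$ boxes $B_j$ of size $\gg1$. Each is either an embedded open square with horizontal and vertical sides of length at most $1$, or the branched cover of such a square centred at a cone point. Take an $O(1)$-Lipschitz partition of unity $(\chi_j)$, with $\chi_j$ supported in $B_j$ at distance $\gg1$ from its boundary. Let $y_j$ be a primitive of $\mathrm dy$ on $B_j$.

Any two points of a rectangle are joined by a horizontal move followed by a vertical one. Averaging over the two points shows that, on a rectangle of size $\gg1$ in $B_j$, the function $w\,\ee(-\beta y_j)$ is within $O(\delta)$ of a constant in $L^2$. A box at a cone point is a chain of overlapping half-squares. Hence $\norm{w-w_j}_{L^2(B_j)}\ll\delta$ on every box, with $w_j=c_j\ee(\beta y_j)$ for some constant $c_j$.

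The modulus $|w_j-w_{j'}|$ is locally constant, so it is $O(\delta)$ where the supports of $\chi_j$ and $\chi_{j'}$ meet. Since $\sum\mathrm d\chi_j=0$, the function $\tilde w=\sum\chi_jw_j$ satisfies
\[
\norm{w-\tilde w}\ll\delta,\qquad\sup|\mathrm d\tilde w-2\pi i\beta\tilde w\,\mathrm dy|\ll\delta.
\]
As $N$ has bounded diameter, $|\tilde w|=1+O(\delta)$ everywhere. The closed form $\omega=(2\pi)^{-1}\mathrm d\arg\tilde w$ has an integer class $n$, and $\omega=\beta\,\mathrm dy+O(\delta)$. Taking harmonic parts gives $\norm{n-\beta\,\mathrm dy}_g\ll\delta$. Moreover $\omega-\omega_g(n)=\mathrm d\varphi$ with $\norm{\mathrm d\varphi}\ll\delta$. By Lemma~\ref{lem:geometry}(2), $\tilde w/|\tilde w|$ is within $O(\delta)$ of some $c\,e_n^g$.
\end{proof}

\subsection{The estimate at a prescribed scale}
Let $\sigma_\theta$ be the spectral measure of $f$ for the flow in direction $v_\theta$ on $M$. For $T\ge1$ and $P\ge2$, define the set of approximate atoms
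\[
\mathscr P_\theta(T,P)=\Bigl\{\lambda\in\R:\ \sigma_\theta\bigl(I(\lambda,\tfrac1{PT})\bigr)\ge\bigl(1-\tfrac1P\bigr)\,\sigma_\theta\bigl(I(\lambda,\tfrac PT)\bigr)\Bigr\}.
\]

\begin{prop}\label{prop:atoms}
On every translation surface,
\[
\limsup_{P\to\infty}\ \limsup_{T\to\infty}\int_{S^1}\sigma_\theta\bigl(\mathscr P_\theta(T,P)\bigr)\dd\theta\le4\norm{\Pi f}^2.
\]
\e{prop}
\begin{proof}
Fix $\Lambda\ge1$ and $\ell_0>0$. Take $P$ large, and then $T$ large. Outside a set of $\theta$ of measure $O(\ell_0)$, the surface $N=g_{T,\theta}M$ has $\ell(N)\ge\ell_0$. We work on $N$, where $\sigma=\sigma_f$ is the image of $\sigma_\theta$ under multiplication by $T$. Since $f$ is Lipschitz, $\sigma\{|\beta|>\Lambda T\}\ll\Lambda^{-2}$.

Choose a maximal $P$-separated family $(\beta_i)$ in $T\mathscr P_\theta(T,P)\cap I(0,\Lambda T)$, and put $w_i=\mathbf 1_{I(\beta_i,1/P)}(Y)f$. The intervals $I(\beta_i,P)$ cover that set, so
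\begin{equation}\label{eq:cover}
\sigma_\theta(\mathscr P_\theta(T,P))\le2\sum_i\norm{w_i}^2+O(\Lambda^{-2}).
\end{equation}

We first show that most $w_i$ are nearly invariant under the horizontal flow. Let $b=P^{-1/2}$ and
\[
u_i=\frac1b\int_0^b\ee(-\beta_i\tau)U_{(0,\tau)}f\dd\tau.
\]
Splitting the spectrum at distances $1/P$ and $P$ from $\beta_i$, we find
\[
\norm{u_i-w_i}^2\ll\frac1P\,\sigma(I(\beta_i,P))+\int_{|\xi-\beta_i|>P}\frac{P\dd\sigma(\xi)}{(\xi-\beta_i)^2},\qquad\text{whence}\qquad\sum_i\norm{u_i-w_i}^2\ll\frac1P.
\]
For $|a|\le1$ and $0\le\tau\le b$, put $F(\tau)=(U_{(a,0)}-1)U_{(0,\tau)}f$. This bounded function is $O(1/T)$ wherever $[-1,1]\times[0,b]$ develops. By~\eqref{eq:develop}, $\norm{F(\tau)}^2\ll b$ for $T\ge P$. As the $\beta_i$ are $1/b$-separated, the large sieve inequality~\cite{MV} gives
\[
\sum_i\norm{U_{(a,0)}u_i-u_i}^2=\sum_i\Bigl\|\frac1b\int_0^b\ee(-\beta_i\tau)F(\tau)\dd\tau\Bigr\|^2\le\frac2b\int_0^b\norm{F(\tau)}^2\dd\tau\ll b.
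\]
Also $\norm{U_{(0,a)}w_i-\ee(\beta_ia)w_i}\ll\norm{w_i}/P$. Altogether, $\sum_iE_{\beta_i}(w_i)\ll P^{-1/2}$. The indices with $E_{\beta_i}(w_i)\ge P^{-1/4}\norm{w_i}^2$ therefore contribute $O(P^{-1/4})$ to~\eqref{eq:cover}.

Let $2^K\le T<2^{K+1}$ and $J=J_K(\theta)$. To each remaining index we apply Lemma~\ref{lem:criterion}, and we pass to $g_J$ by means of~\eqref{eq:tree} and Lemma~\ref{lem:geometry}(3). With $\eps=C(\ell_0)P^{-1/8}$, we obtain a class $n_i$ and a constant $c_i$ with $|c_i|=\norm{w_i}$ such that
\[
\norm{n_i-\beta_i\,\mathrm dy}_{g_{T,\theta}}\le\eps,\qquad\norm{(n_i)_0}_J\le\eps,\qquad\norm{w_i-c_ie_{n_i}^J}\le\eps\norm{w_i}.
\]
Moreover $\norm{(Y-\beta_i)(w_i-c_ie^J_{n_i})}\ll\eps\norm{w_i}$, by~\eqref{eq:wave} and Lemma~\ref{lem:geometry}(3). Since $\norm{w_i}^2=\langle f,w_i\rangle$, it follows from~\eqref{eq:local} that
\[
\norm{w_i}\le a_{n_i}(J)+O\bigl(\eps\,m_f(\beta_i)^{1/2}\bigr).
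\]

The separation of the $\beta_i$ implies that the $n_i$ are distinct and that $\sum_im_f(\beta_i)\ll1$. Further, $|\zeta_{n_i}\cdot v_\theta|\le2\Lambda$ and $|\zeta_{n_i}|\le2\Lambda+\eps T\le2^K$. So either $n_i$ is resonant, or $e_{n_i}^J$ is a plane wave. Using Bessel's inequality and $\sigma_\theta(\R)\le1$, we conclude that
\[
\sigma_\theta(\mathscr P_\theta(T,P))\le4\norm{\Pi f}^2+4\min\{1,\mathscr R_{K,\eps}(\theta)\}+O(\Lambda^{-2})+O_{\ell_0}(P^{-1/4}).
\]
Integrate over $\theta$ and apply Proposition~\ref{prop:resonance}. Then let $\Lambda\to\infty$ and $\ell_0\to0$.
\end{proof}

We shall need the same bound for a weaker kind of concentration. On $g_{T,\theta}M$, let
\[
\mathscr A=\mathscr A(T,\theta,L,\eta)=\bigl\{\beta:\ \sigma_f(I(\beta,2L^{-1/2}))>\eta\,\sigma_f(I(\beta,1))\bigr\}.
\]

\begin{cor}\label{cor:atoms}
For every $\eta\in(0,1)$ there is $L\ge4/\eta$ such that
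\[
\limsup_{T\to\infty}\int_{S^1}\sigma_f(\mathscr A)\dd\theta\le8\norm{\Pi f}^2+\eta.
\]
\end{cor}
\begin{proof}
Take $P$ large. Choose an integer $r$ with $(1-1/P)^{r/2}\le\eta$ and $L:=4P^{4r}\ge4/\eta$. For $\beta\in\mathscr A$, the product of the $r$ ratios
\[
\sigma_f(I(\beta,P^{-2j-2}))/\sigma_f(I(\beta,P^{-2j})),\qquad0\le j<r,
\]
exceeds $\eta$. At least half of them are thus at least $1-1/P$, and hence
\[
\sigma_f(\mathscr A)\le\frac2r\sum_{0\le j<r}\sigma_\theta\bigl(\mathscr P_\theta(TP^{2j+1},P)\bigr).
\]
Now apply Proposition~\ref{prop:atoms}.
\end{proof}

\section{Equidistribution of large flat circles}\label{sec:proofs}

\subsection{Endpoints on a typical surface}
Fix $\rho>0$. Given a surface $N$ and $R>0$, let $\pi_{N,R}$ be the law of the pair $(x+R(z,1),\,x)$, where $x\in N$ and $z\in[-\rho,\rho]$ are uniform and independent. Set
\[
W_\rho(N,R)=\sup_\Xi\Bigl|\int\Xi\dd\pi_{N,R}-\int_{N\times N}\Xi\,\Bigr|,
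\]
where $\Xi$ ranges over the $\rho^{-1}$-Lipschitz functions $N\times N\to[0,1]$. For fixed $R$ this is continuous in $N$. Indeed, nearby surfaces are related by piecewise affine maps with derivative close to the identity, and almost every segment avoids the cone points.

The following is an averaged relative of Theorem~\ref{thm:CH}. As in~\cite{CH}, one moves the surface within its disc.

\begin{lem}\label{lem:typical}
For every $G$-invariant probability measure $\mu$, we have $\int W_\rho(N,R)\dd\mu(N)\to0$ as $R\to\infty$.
\end{lem}
\begin{proof}
Let $\mathscr U\subset G$ be bounded and open. By invariance and dominated convergence, it suffices to prove that $\int_{\mathscr U}W_\rho(gN,R)\dd g\to0$ for each $N$. The test functions lie in a compact subset of $C(N\times N)$, in which space sums of products are dense. We thus only need
\begin{equation}\label{eq:square}
\int_{\mathscr U}\Bigl|\int_{-\rho}^\rho C\bigl(Rg^{-1}(z,1)\bigr)\dd z\Bigr|^2\dd g\longrightarrow0,\qquad C(v)=\langle U_vf_1,f_2\rangle,
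\end{equation}
for continuous $f_1,f_2$ on $N$ with $\int f_1=0$.

Almost every direction on $N$ is ergodic~\cite{KMS}. By the mean ergodic theorem in polar coordinates, $C(R\,\cdot)\to0$ weak$^*$ in $L^\infty(\R^2)$. Hence $C(Rv)\overline{C(Rv')}\to0$ weak$^*$ in $L^\infty(\R^4)$. The map $(g,z,z')\mapsto(g^{-1}(z,1),g^{-1}(z',1))$ is a submersion where $z\ne z'$, because the determinant of the pair is $z-z'$ and $G$ is transitive on pairs of given non-zero determinant. So the left-hand side of~\eqref{eq:square} is the integral of $C(Rv)\overline{C(Rv')}$ against a fixed function in $L^1(\R^4)$.
\end{proof}

\subsection{A majorant for the correlations}

\begin{prop}\label{prop:majorant}
Let $\eta\in(0,1)$, $L\ge4/\eta$, $0<\rho\le1/(L+2)$ and $R>0$. On $N=g_{T,\theta}M$,
\[
\frac1{2\rho}\int_{-\rho}^\rho|\langle U_{R(z,1)}f,h\rangle|\dd z\le\sigma_f(\mathscr A)^{1/2}\norm h+W_\rho(N,R)+O\bigl(\sqrt\eta+\sqrt\rho+\rho L^2+T^{-1}\bigr).
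\]
\end{prop}
\begin{proof}
For functions $p,q$ of a real variable, bounded by $1$, define
\[
p_\lambda(\tau)=\int_0^1p(\tau+s)\ee(-\lambda s)\dd s,\qquad
\Theta(p,q)=\int_\R\Bigl|\frac1L\int_0^Lp_\lambda(\tau)\overline{q_\lambda(\tau)}\dd\tau\Bigr|\dd\lambda.
\]
The functional $\Theta$ is a seminorm in each variable. By Plancherel's theorem,
\begin{equation}\label{eq:Theta}
\Bigl|\frac1L\int_0^L\!\int_0^1(p\bar q)(\tau+s)\dd s\dd\tau\Bigr|\le\Theta(p,q)\le\norm p_\infty\norm q_\infty.
\end{equation}
Translating $p$ by $a$ multiplies $p_\lambda(\tau)$ by $\ee(\lambda a)$, up to an error of norm at most $\sqrt{2|a|}$ in $L^2(\mathrm d\lambda)$. This factor does not depend on $\tau$. So translating $p$ or $q$ by $a$ changes $\Theta$ by at most $\sqrt{2|a|}$, however fast $p$ and $q$ oscillate.

Let $\Theta_z(x',x)$ be the value of $\Theta$ at $p(\tau)=f(x'+\tau(z,1))$ and $q(\tau)=h(x+\tau(z,1))$. Since the flow preserves area, \eqref{eq:Theta} gives
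\[
|\langle U_{R(z,1)}f,h\rangle|\le\int_N\Theta_z(x+R(z,1),x)\dd x.
\]

Let $\Omega\subset N$ be the set where $I(0,(L+2)\rho)\times[-1,L+2]$ develops. Its complement has area $O(\rho L^2)$ by~\eqref{eq:develop}. Move a point of $\Omega$ by at most $\rho$, and replace the vertical direction by $(z,1)$ with $|z|\le\rho$. On $[0,L+1]$, this changes the associated function $p$ or $q$ by a translation of at most $\rho$ and a uniform error $O(1/T)$. It thus changes $\Theta_0$ by $O(\sqrt\rho+1/T)$. Consequently the $\rho^{-1}$-Lipschitz function
\[
\Xi(\mathbf x)=\min\Bigl\{1,\inf_{\mathbf y\in\Omega\times\Omega}\bigl(\Theta_0(\mathbf y)+\rho^{-1}\operatorname{dist}(\mathbf x,\mathbf y)\bigr)\Bigr\}
\]
differs from every $\Theta_z$ by $O(\sqrt\rho+1/T)$ on $\Omega\times\Omega$. Both marginals of $\pi_{N,R}$ are the area measure. The left-hand side in the proposition is therefore at most
\[
\int_{N\times N}\Theta_0+W_\rho(N,R)+O(\sqrt\rho+\rho L^2+1/T).
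\]

It remains to bound the integral of $\Theta_0$. Put $\kappa(\xi)=\int_0^1\ee(\xi s)\dd s$, so that $|\kappa(\xi)|^2\ll(1+\xi^2)^{-1}$. For $F\in L^2(N)$, put $F_\lambda=\kappa(Y-\lambda)F$, so that $\int\norm{F_\lambda}^2\dd\lambda=\norm F^2$. Let $D_\lambda(F)$ be the norm in $L^2(N\times N)$ of
\[
\frac1L\int_0^LU_{(0,\tau)}F_\lambda\otimes\overline{U_{(0,\tau)}h_\lambda}\dd\tau.
\]
Then $\int_{N\times N}\Theta_0\le\int D_\lambda(f)\dd\lambda$. Split $f=f'+f''$, with $f'=\mathbf 1_{\mathscr A}(Y)f$. Since $D_\lambda(f')\le\norm{f'_\lambda}\norm{h_\lambda}$, the contribution of $f'$ is at most $\sigma_f(\mathscr A)^{1/2}\norm h$. For the other part, the spectral theorem gives
\[
D_\lambda(f'')^2=\int_\R\biggl(\int_{\R\setminus\mathscr A}|\kappa(L(\xi-\xi'))|^2\,|\kappa(\xi-\lambda)|^2\dd\sigma_f(\xi)\biggr)\mathrm d\sigma_{h_\lambda}(\xi').
\]
In the inner integral, the range $|\xi-\xi'|>L^{-1/2}$ contributes $O(m_f(\lambda)/L)$. If the remaining range is non-empty, it lies in $I(\xi_0,2L^{-1/2})$ for some $\xi_0\notin\mathscr A$, and it contributes
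\[
\ll\frac{\eta\,\sigma_f(I(\xi_0,1))}{1+(\xi_0-\lambda)^2}\ll\eta\,m_f(\lambda).
\]
Thus $D_\lambda(f'')\ll\sqrt\eta\,m_f(\lambda)^{1/2}\norm{h_\lambda}$. As $\int m_f=\pi\norm f^2$, the contribution of $f''$ is $O(\sqrt\eta)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Given $\eta$, choose $L$ by Corollary~\ref{cor:atoms}, and then $\rho$ with $\sqrt\rho+\rho L^2\le\eta$. Let $\mu$ be the limit of the $\nu_{t_j}$. By Lemma~\ref{lem:typical}, fix $R$ with $\int W_\rho(N,R)\dd\mu\le\eta$. Write $t=t_j$ and $T=t/R$. The measure $\nu_T$ is the image of $\nu_t$ under a fixed diagonal matrix, so it also converges to $\mu$.

The vector $R(z,1)$ on $g_{T,\theta}M$ is the vector $t(v_\theta+zT^{-2}v_\theta^\perp)$ on $M$. Its direction is $\theta+\arctan(z/T^2)$, and its length is $t+O(tT^{-4})=t+o(1)$. Since $f$ is Lipschitz, integrating Proposition~\ref{prop:majorant} over $\theta$ gives
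\[
\limsup_{j\to\infty}\int_{S^1}|\langle U_{t_jv_\theta}f,h\rangle|\dd\theta\le\bigl(8\norm{\Pi f}^2+\eta\bigr)^{1/2}\norm h+O(\sqrt\eta).
\]
Letting $\eta\to0$ leaves the bound $\sqrt8\,\norm{\Pi f}\norm h$. By homogeneity and density it holds for all $f,h\in L^2(M)$, which proves~\eqref{eq:main}.

By density again, it suffices to prove~\eqref{eq:circles} for $F(x,\theta)=f(x)w(\theta)$, with $f$ Lipschitz and $w$ continuous. Put $F_t=\int w(\theta)U_{tv_\theta}f\dd\theta$. A non-constant plane wave is an eigenfunction of $U_v$ with eigenvalue $\ee(\zeta\cdot v)$, where $\zeta\ne0$. By the Riemann--Lebesgue lemma, $\int w(\theta)\ee(t\zeta\cdot v_\theta)\dd\theta\to0$. Together with~\eqref{eq:main}, this shows that $F_{t_j}$ converges weakly to the constant $\int F$.

The velocity averaging lemma~\cite{GLPS} states that, if $u$ and $v_\theta\cdot\nabla_xu$ are bounded in $L^2(\R^2\times S^1)$, then $\int u\dd\theta$ is bounded in the Sobolev space of order $1/2$. It applies to $w(\theta)U_{tv_\theta}f$ multiplied by a cut-off in any chart, uniformly in $t$. As the $F_t$ are also uniformly bounded, they form a precompact family in $L^2(M)$. The convergence therefore holds in norm.
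\end{proof}

Theorem~\ref{thm:main} and Corollary~\ref{cor:circles} follow. Indeed, on a Veech surface the hypothesis of Theorem~\ref{thm:transfer} holds for every sequence $t_j\to\infty$.

\begin{proof}[Proof of Corollary~\ref{cor:blocks}]
We use an argument of Forni~\cite{Forni21}. The measures $\nu_T$ are tight by Theorem~\ref{thm:EMM}(1). Their limit points are invariant under the horocycle flow, as one sees on replacing $\theta$ by $\theta+z/T^2$. By Theorem~\ref{thm:EMM}(2), any limit of the distributions $\frac1S\int_0^S\delta_{\nu_{e^s}}\dd s$ is thus carried by horocycle-invariant probability measures and has barycentre $\mu_{\mathscr N}$. By Moore's theorem, $\mu_{\mathscr N}$ is ergodic for the horocycle flow, so this limit is the Dirac mass at $\mu_{\mathscr N}$. Hence $\nu_{e^s}\to\mu_{\mathscr N}$ along a set of $s$ of density one.

Let $\mathscr D$ consist of the integers $k$ such that $[k\log2,(k+1)\log2]$ meets this set. It has density one. As $\mu_{\mathscr N}$ is invariant under diagonal matrices, $\nu_t\to\mu_{\mathscr N}$ as $t\to\infty$ in $\bigcup_{k\in\mathscr D}[2^k,2^{k+1}]$, and Theorem~\ref{thm:transfer} applies.
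\end{proof}

\end{document}
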